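# Products of twisted conjugacy classes: minimal inequalities and a recursion in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman and Woodward found inequalities describing products of conjugacy classes in a compact simply connected Lie group, and raised the same problem for disconnected groups. We solve it when the identity component is simply connected. We give an irredundant list of inequalities and classify all faces that meet the interior of the product of alcoves. We also compute the list recursively from the polytopes of Levi subgroups, without any cohomology. For connected groups this gives, in every Lie type, a recursive description of the kind left open by Belkale and Kumar.

## 1. Introduction

### 1.1 The problem

Let $K$ be a compact, connected, simply connected Lie group. Fix a pinning of its complexification $G$, with $T\subset B$, Weyl group $W$ and coroot lattice $Q^\vee$. Identify $\mathfrak t=\operatorname{Lie}(T\cap K)$ with $Q^\vee\otimes\mathbb R$ so that $\ker\exp=Q^\vee$. We use the invariant inner product on $\mathfrak k$ given on $\mathfrak t$ by $(\xi,\eta)=\sum_\alpha\alpha(\xi)\alpha(\eta)$, summed over all roots.

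Let $b\ge3$. Let $\Gamma$ be a finite group acting on $K$ by diagram automorphisms, not necessarily faithfully, and generated by $\kappa_1,\dots,\kappa_b$ with $\kappa_1\cdots\kappa_b=1$. The $K$-conjugacy classes in $K\kappa_i\subset K\rtimes\Gamma$ are parametrized by a closed alcove $A_i\subset\mathfrak t_i:=\mathfrak t^{\kappa_i}$. The point $\mu_i$ corresponds to the class $\mathcal C_i(\mu_i)$ of $\exp(\mu_i)\kappa_i$. Put $A=\prod A_i$, with interior $A^\circ$, and
$$\Delta=\Delta(K)=\{\mu\in A:\ 1\in \mathcal C_1(\mu_1)\cdots \mathcal C_b(\mu_b)\}.$$

This covers $K$-conjugacy classes in any compact Lie group with identity component $K$. Indeed, components with trivial product have representatives that act by diagram automorphisms and have product $1$.

### 1.2 Previous results

For $\Gamma=1$ the following is known.

- $\Delta$ is a convex polytope (Meinrenken–Woodward [MW]).
- Its inequalities come from Gromov–Witten invariants. This is due to Agnihotri–Woodward [AW] and Belkale [B1] for $SU(n)$, and to Teleman–Woodward [TW] in general.
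- Belkale–Kumar [BK] and Ressayre [R2] shortened the list, and [BK] proves that the shorter list is irredundant.
- Belkale–Kiers [BKi] construct the vertices on a given facet by induction from a Levi subgroup.
- Belkale [B2] gave a recursive description for $SU(n)$. A recursive description for general groups is stated as open in [BK, §1]. For the additive problem in types $A,B,C$, see [R3].

For $\Gamma\neq1$, the problem is raised in the introduction of [TW]. Meinrenken [M, Theorem 1.1] proved that **$\Delta$ is a convex polytope**, and we use this theorem. (His automorphisms are $p_ip_{i-1}^{-1}$ and his parameters are $p_{i-1}\mu_i$, where $p_i=\kappa_1\cdots\kappa_i$.) He computed the case $SU(3)$, $b=3$, and asked for the inequalities in general.

### 1.3 Results

A *type* is a triple $\tau=(P,u,d)$ as follows.

- $P\supseteq B$ is a $\Gamma$-stable parabolic subgroup, with Levi subgroup $L\supseteq T$. Let $\mathfrak z\subseteq\mathfrak t^\Gamma$ be the common kernel of the roots of $L$, and let $\operatorname{pr}:\mathfrak t\to\mathfrak z$ be the orthogonal projection.
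- $u=(u_1,\dots,u_b)$, where $u_i$ is fixed by $\kappa_i$ and belongs to the set $W^P$ of shortest representatives of $W/W_L$.
- $d\in\operatorname{pr}(Q^\vee)$.

For a $\Gamma$-orbit $O$ of simple roots outside $L$, let $\omega_O$ be the sum of the corresponding fundamental weights. The $\omega_O$ are coordinates on $\mathfrak z$ in which $\operatorname{pr}(Q^\vee)$ is the integer lattice. Via the inner product they generate the dominant cone $\mathfrak z_+$, whose interior in $\mathfrak z$ we denote by $\mathfrak z_{++}$. Put
$$\delta_\tau(\mu)=\operatorname{pr}\Big(\sum_iu_i^{-1}\mu_i\Big)-d,\qquad F_\tau=\Delta\cap\{\delta_\tau=0\}.$$
Call $\tau$ *valid* if $\omega_O(\delta_\tau)\le0$ on $\Delta$ for every $O$. We attach three further objects to $\tau$.

**Expected dimensions.** Decompose $\mathfrak g=\bigoplus\mathfrak g_\beta$ into weight spaces for $\mathfrak z$. Then $\mathfrak g_0=\mathfrak l$, and we write $\beta>0$ for the weights of the nilradical of $\mathfrak p$. For $\beta>0$ put
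$$a_{i,\beta}=\tfrac12\big(\dim\mathfrak g_\beta-\dim\mathfrak g_\beta^{\kappa_i}\big)+\dim\big(\mathfrak g_\beta^{\kappa_i}\cap u_i^{-1}\mathfrak b\big),$$
$$\chi_\beta(\tau)=(1+\beta(d))\dim\mathfrak g_\beta-\sum_ia_{i,\beta},\qquad \chi(\tau)=\sum_{\beta>0}\chi_\beta(\tau).$$

**A twisted Gromov–Witten number.** Let $Y\to\mathbb P^1$ be the $\Gamma$-cover with monodromies $\kappa_i$ at $b$ marked points. The number $n(\tau)$ counts the invariant reductions of type $\tau$ of a general twisted $G$-bundle with flags on $Y$; see §4. If $Y$ has genus zero, it counts the $\Gamma$-equivariant maps $Y\to G/P$ of degree $|\Gamma|d$ that send chosen lifts of the marked points into general $G^{\kappa_i}$-translates of the cells $B^{\kappa_i}u_iP/P$. For $\Gamma=1$ it is the invariant used in [TW].

**A map to the Levi alcoves.** Let $K_L=K\cap L$ and $K'=[K_L,K_L]$. The group $K'$ is simply connected and $\Gamma$ acts on it by diagram automorphisms, so $\Delta(K')$ is defined. Write $\xi\mapsto\xi'$ for the projection of $\mathfrak t$ to $\mathfrak t\cap\mathfrak k'$. Let $\Lambda_i$ be the orthogonal projection of $Q^\vee$ to $\mathfrak t_i$, and choose $\theta\in\Lambda_1$ with $\operatorname{pr}\theta=d$. Define the affine map
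$$\psi_\tau(\mu)=\big(w\,(u_1^{-1}\mu_1-\theta)',\ (u_2^{-1}\mu_2)',\dots,(u_b^{-1}\mu_b)'\big).$$
Here $w$ is the element of the affine Weyl group of $(K',\kappa_1)$ that moves $(u_1^{-1}A_1-\theta)'$ into the fundamental alcove.

**Theorem 1.** *The polytope $\Delta$ has nonempty interior. For a type $\tau$ the following are equivalent.*

*(a) $\tau$ is valid and $F_\tau$ meets $A^\circ$.*

*(b) $n(\tau)=1$ and $\chi_\beta(\tau)=0$ for all $\beta>0$.*

*(c) $\chi(\tau)=0$, and some $\mu\in A^\circ$ satisfies $\delta_\tau(\mu)=0$ and $\psi_\tau(\mu)\in\Delta(K')$.*

*Call such types essential. The map $\tau\mapsto F_\tau$ is a bijection from the essential types to the faces of $\Delta$ that meet $A^\circ$. For essential $\tau$, the face $F_\tau$ has codimension $\dim\mathfrak z$, its normal cone is $\{(u_i\xi)_i:\xi\in\mathfrak z_+\}$, and*
$$F_\tau=\{\mu\in A:\ \delta_\tau(\mu)=0,\ \psi_\tau(\mu)\in\Delta(K')\}.$$

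**Corollary 2.** *Inside $A$, the polytope $\Delta$ is defined by the inequalities*
$$\sum_{i=1}^b\omega_O(u_i^{-1}\mu_i)\le\omega_O(d),$$
*where $(P,u,d)$ runs over the essential types for which the simple roots outside $L$ form a single orbit $O$. None of these inequalities can be omitted.*

Two things are new.

1. For $\Gamma\ne1$, the theorem and corollary answer the question of Teleman–Woodward and Meinrenken. The special case $\Gamma=1$ of the corollary, with criterion (b), is the theorem of [BK, R2].
2. Criterion (c) is, to my knowledge, new even for $\Gamma=1$. In the corollary, the equation $\chi(\tau)=0$ determines $d$ from $u$, so there are finitely many candidates. Each is tested against the inequalities of the smaller group $K'$. This computes the facets from root data alone. The test is feasibility of a linear system, whereas Horn's original recursion tests a single point.

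Here are some explicit consequences. In each case $\Gamma$ is generated by the stated automorphism.

**Theorem 3.**

*(i) Let $K=SU(n)$ with $n\geq 3$ odd, and let at least four $\kappa_i$ be the outer involution. Then $\Delta=A$. In particular, the product of any three classes in the outer component is that whole component.*

*(ii) Let $K=SU(2k)$, $k\ge2$, $b=4$, with every $\kappa_i$ the outer involution. Write $\mu_i=(x_{i1},\dots,x_{ik},-x_{ik},\dots,-x_{i1})$, where $x_{i1}\ge\dots\ge x_{ik}\ge0$ and $x_{i1}+x_{i2}\le\frac12$. Put $r_i=\sum_{j\ge2}x_{ij}$ and $r=\sum r_i$. For $S\subseteq\{1,2,3,4\}$ put $x_S=\sum_{i\in S}x_{i1}-\sum_{i\notin S}x_{i1}$. The irredundant inequalities are those among*
$$x_S-r\le\frac{|S|-1}2,\qquad x_S+2r_i-r\le\frac{2|S|+k-3}4$$
*whose right side is an integer. There are $8$ for even $k$ and $40$ for odd $k$.*

*(iii) Let $K=\operatorname{Spin}(8)$, $b=3$, with every $\kappa_i$ the same triality automorphism. Let $\alpha$ be the central simple root and $\omega$ the highest root. The irredundant inequalities are the three inequalities $\alpha(\mu_i)\le\omega(\mu_j)+\omega(\mu_k)$, where $\{i,j,k\}=\{1,2,3\}$.*

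**Sources of ideas.** Hessians at facets are used for moment cones by Vergne–Walter [VW]. Obtaining $n(\tau)=1$ from the Harder–Narasimhan filtration is Belkale's idea [B1], also used in [TW]. The dimension count in §5 follows Ressayre's strategy [R1], which [BK] adapted to bundles. Lemma 5.1 is a numerical counterpart of Heinloth's description of Picard groups [H].

## 2. Twisted conjugation and Levi subgroups

We use the following standard facts [St, §8], [Ka, Ch. 8], [M, §2]. Write $\mathbf e(r)=e^{2\pi\sqrt{-1}\,r}$.

- The group $G^{\kappa_i}$ is connected and reductive, with Borel subgroup $B^{\kappa_i}$, maximal torus $T^{\kappa_i}$ and Weyl group $W^{\kappa_i}$. We choose representatives $\dot u\in K^{\kappa_i}$ for $u\in W^{\kappa_i}$. The variety $(G/P)^{\kappa_i}$ is the disjoint union of the cells $B^{\kappa_i}uP/P$, for $u\in W^P\cap W^{\kappa_i}$.
- The *affine roots* are the functions $\alpha+r$ on $\mathfrak t_i$, where $\alpha\neq0$ is a weight of $\mathfrak t_i$ on the $\mathbf e(r)$-eigenspace of $\kappa_i$ in $\mathfrak g$. The reflections in their zero sets generate $W_i^{\rm aff}=\Lambda_i\rtimes W^{\kappa_i}$. The class of $\exp(\mu)\kappa_i$ depends only on the $W_i^{\rm aff}$-orbit of $\mu$.
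- $A_i$ is the dominant alcove containing $0$. It is a product of simplices, one for each $\kappa_i$-orbit of simple factors of $K$.
- For $\mu\in A_i^\circ$, the fixed space of $\exp(\mu)\kappa_i$ in $\mathfrak k$ is $\mathfrak t_i$. Conjugates of these elements are called *regular*. They form a dense open subset of $K\kappa_i$, on which the map to $A_i$ is smooth.

The affine roots of $K'$, composed with $\xi\mapsto\xi'$, are affine roots of $K$. So each alcove of $K$ projects into a single alcove of $K'$. For $u_i^{-1}A_i$ this is the fundamental one. Thus $\psi_\tau$ is well defined and maps $A$ into the product of the alcoves of $K'$.

A *solution over $\mu$* is a tuple $g_i\in \mathcal C_i(\mu_i)$ with $g_1\cdots g_b=1$. It is a *$\tau$-solution* if $\delta_\tau(\mu)=0$ and each $g_i$ is $K_L$-conjugate to $\exp(u_i^{-1}\mu_i)\kappa_i$. Let $\Delta_\tau\subseteq F_\tau$ be the set of $\mu$ admitting a $\tau$-solution.

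**Lemma 2.1.** $\Delta_\tau=\{\mu\in A:\delta_\tau(\mu)=0,\ \psi_\tau(\mu)\in\Delta(K')\}$.

*Proof.* Assume $\delta_\tau(\mu)=0$. Put $\nu_1=u_1^{-1}\mu_1-\theta$ and $\nu_i=u_i^{-1}\mu_i$ for $i>1$, so that $\operatorname{pr}\sum\nu_i=0$. Subtracting $\theta$ does not change the $K_L$-class, because $\theta\in Q^\vee+(1-\kappa_1)\mathfrak t$.

Let $\mathfrak c$ be the centre of $\mathfrak k_L$. The kernel $N\cong Q^\vee/Q_L^\vee$ of the universal cover $K'\times\mathfrak c\to K_L$ is a permutation $\Gamma$-module, and $N\otimes\mathbb R=\mathfrak c$. Let $\mathfrak I$ be the augmentation ideal of $\mathbb Z\Gamma$. Since the $p_i=\kappa_1\cdots\kappa_i$ generate $\Gamma$, every $\Gamma$-module $M$ satisfies
$$\sum_ip_{i-1}(1-\kappa_i)M=\sum_i(1-p_i)M=\mathfrak IM.$$

Let $\Sigma\subseteq K'\times\mathfrak c$ be the product of the $(K'\times\mathfrak c)$-classes of the elements $(\exp\nu_i',\nu_i-\nu_i')\kappa_i$. A $\tau$-solution exists exactly when $\Sigma$ meets $N$.

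The identity for $M=\mathfrak c$, together with $\mathfrak I\mathfrak c=\mathfrak c\cap\ker\operatorname{pr}$, gives $\Sigma=\Sigma'\times\mathfrak I\mathfrak c$. Here $\Sigma'$ is the product of the $K'$-classes of the $\exp(\nu_i')\kappa_i$. Conjugating the factors by elements of $N$ and using the identity for $M=N$ shows that $\Sigma$ is stable under $\mathfrak IN$. Since $N/\mathfrak IN$ is torsion-free, $\Sigma\cap N\subseteq\mathfrak IN$. Hence $\Sigma$ meets $N$ if and only if $1\in\Sigma$, that is, $1\in\Sigma'$. ∎

If a unitary operator $g$ on $V$ has eigenvalues $\mathbf e(r_j)$ with $0\le r_j<1$, put $\operatorname{age}(g;V)=\sum r_j$.

**Lemma 2.2.** *For a $\tau$-solution over $\mu\in A^\circ$ and $\beta>0$,*
$$\chi_\beta(\tau)=\dim\mathfrak g_\beta-\sum_i\operatorname{age}(g_i;\mathfrak g_{-\beta})=\sum_i\operatorname{age}(g_i;\mathfrak g_\beta)-(b-1)\dim\mathfrak g_\beta .$$

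*Proof.* The sum of the roots in $\mathfrak g_\beta$ is invariant under $W_L$ and $\Gamma$, so it equals $(\dim\mathfrak g_\beta)\,\beta\circ\operatorname{pr}$. For $\mu_i\in A_i^\circ$, the element $\exp(u_i^{-1}\mu_i)\kappa_i$ has no eigenvalue $1$ on $\mathfrak g_{-\beta}$. Its age is therefore an affine function of $\mu_i$, with linear part $-(\dim\mathfrak g_\beta)\beta(\operatorname{pr}u_i^{-1}\mu_i)$.

The limit of this age as $\mu_i\to0$ is $a_{i,\beta}$. Indeed, $\kappa_i$ acts by a real matrix in a Chevalley basis, so its eigenvalues other than $1$ contribute the first term of $a_{i,\beta}$. Each weight of $\mathfrak g_{-\beta}^{\kappa_i}$ made negative by $u_i$ contributes $1$.

Summing over $i$ and using $\delta_\tau(\mu)=0$ gives the first equality. The second holds because $\mathfrak g_\beta$ and $\mathfrak g_{-\beta}$ are dual. ∎

## 3. Supporting hyperplanes

The tuples $g_i\in K\kappa_i$ with product $1$ form a manifold diffeomorphic to $K^{b-1}$. Those with all entries regular are dense. Fix $\ell\in\prod\mathfrak t_i$. On regular tuples define $f=\sum f_i$, where $f_i(g_i)=(\ell_i,\mu_i)$ for $g_i\in \mathcal C_i(\mu_i)$.

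At a regular solution write
$$g_i=k_i\exp(\mu_i)\kappa_ik_i^{-1},\qquad \xi_i=\operatorname{Ad}(k_i)\ell_i,\qquad U_i=\operatorname{Ad}g_i.$$
Then $U_i\xi_i=\xi_i$, and there is a quadratic form $Q_i$ with
$$f_i(\exp(Z)g_i)=f_i(g_i)+(\xi_i,Z)+Q_i(Z)+O(|Z|^3),\qquad Q_i((1-U_i)v)=\tfrac12(\xi_i,[v,U_iv]).\tag{1}$$
The linear term is checked on $\ker(1-U_i)=\operatorname{Ad}(k_i)\mathfrak t_i$ and on its orthogonal complement, which is tangent to the class. The formula for $Q_i$ follows from conjugation invariance and
$$\exp(v)g_i\exp(-v)=\exp\big((1-U_i)v-\tfrac12[v,U_iv]+O(|v|^3)\big)g_i.$$

Given $\eta_i\in\mathfrak k$ with $\eta_0=\eta_b=0$, the elements $g_i(s)=\exp(-s\eta_{i-1})g_i\exp(s\eta_i)$ have product $1$. With $Z_i=\eta_i-\eta_{i-1}$, the element $g_i(s)$ is conjugate to
$$\exp\big(sZ_i+\tfrac{s^2}2[\eta_{i-1},\eta_i]+O(s^3)\big)g_i.\tag{2}$$
The derivative of $f$ along this curve is $\sum_{i<b}(\xi_i-\xi_{i+1},\eta_i)$. So **at a critical point of $f$, all $\xi_i$ equal one vector $\xi$, which is fixed by every $g_i$.**

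**Lemma 3.1.** *There is a regular solution fixing no nonzero vector of $\mathfrak k$. The polytope $\Delta$ has nonempty interior.*

*Proof.* A general $k\in K$ satisfies $\mathfrak t\cap\operatorname{Ad}(k)\mathfrak t=0$, since the exceptions lie in the finitely many proper submanifolds $Z_K(\xi)N_K(\mathfrak t)$, $0\neq\xi\in\mathfrak t$. So there are regular $g_1,g_2$ with no common nonzero fixed vector. As $b\ge3$, they extend to a tuple with product $1$. Perturb it to make every entry regular. The resulting tuple is not critical for any $\ell\ne0$, so the map to $A$ is a submersion there. ∎

The next lemma is a special case of the signature formula for unitary local systems. We prove it directly. Let $V$ be a Hermitian space with complex structure $J$ and real inner product $\langle\,,\rangle$. The formula $U=(C+J)(C-J)^{-1}$ is a bijection from Hermitian operators $C$ to unitary operators $U$ without eigenvalue $1$. It sends the eigenvalue $\cot\pi r$ to $\mathbf e(r)$.

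**Lemma 3.2.** *Let $U_1,\dots,U_b$ correspond to $C_1,\dots,C_b$, with $U_1\cdots U_b=1$. Put $m=b-1$. For $\eta_1,\dots,\eta_{m-1}\in V$, set $\eta_0=\eta_m=0$, $Z_i=\eta_i-\eta_{i-1}$, and*
$$H(\eta)=\sum_{i=1}^m\big(\langle C_iZ_i,Z_i\rangle+2\langle J\eta_{i-1},\eta_i\rangle\big).$$
*If $H\le0$, then $\sum_{i=1}^b\operatorname{age}(U_i;V)=(b-1)\dim V$.*

*Proof.* The radical of $H$ is given by $(C_i-J)Z_i=(C_{i+1}+J)Z_{i+1}$ for $i<m$. With $v_i=(C_i-J)Z_i$, these equations read $v_i=U_{i+1}v_{i+1}$. Since $2JZ_i=U_iv_i-v_i$, the constraint $\sum Z_i=0$ becomes $U_1\cdots U_mv_m=v_m$. Hence, for arbitrary Hermitian $C_1,\dots,C_m$, the form $H$ is nondegenerate exactly when $U_1\cdots U_m$ has no eigenvalue $1$. In particular, our $H$ is negative definite.

The set of $(C_1,\dots,C_m)$ for which $H$ is negative definite is convex. On it, put $U_b=(U_1\cdots U_m)^{-1}$. The sum of the $b$ ages is continuous and integer-valued on this set, hence constant. The set contains the scalar point $U_1=\dots=U_m=\mathbf e(1-s)$ for small $s>0$. There $U_b=\mathbf e(ms)$, and the sum is $m\dim V$. ∎

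**Lemma 3.3.** *Let a regular solution maximize $f$, with common vector $\xi\in\mathfrak t$. Let $V\subseteq\mathfrak g$ be a sum of root spaces, stable under all $g_i$, whose roots are positive on $\xi$. Then $\sum_i\operatorname{age}(g_i;V)=(b-1)\dim V$.*

*Proof.* Embed $V$ in $\mathfrak k$ by $v\mapsto v+\bar v$. On $V$ we have $\operatorname{ad}\xi=JD$, with $D$ positive and commuting with the $U_i$. Put $\langle v,w\rangle=(Dv,w)$. Then $(\xi,[v,w])=\langle Jv,w\rangle$, and the $U_i$ are unitary. They have no fixed vectors in $V$, since their fixed spaces commute with $\xi$.

If $U_iv=\mathbf e(r)v$, then
$$\langle Jv,U_iv\rangle=\sin(2\pi r)|v|^2=\tfrac12\cot(\pi r)\,|(1-U_i)v|^2.$$
So $4Q_i(Z)=\langle C_iZ,Z\rangle$ on $V$. Take $\eta_i\in V$ with $\eta_{b-1}=0$. By (1) and (2), the coefficient of $s^2$ in $f(g(s))$ is $H(\eta)/4$. Thus $H\le0$, and Lemma 3.2 applies. ∎

**Proposition 3.4.** *Suppose $\mu\in\Delta\cap A^\circ$ maximizes $(\ell,\cdot)$ on $\Delta$. Then there are a type $\tau$ and $\xi\in\mathfrak z_{++}$ with $\ell_i=u_i\xi$, $\mu\in\Delta_\tau$ and $\chi(\tau)=0$. In particular, $\tau$ satisfies (c).*

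*Proof.* A solution over $\mu$ maximizes $f$. Conjugate it so that $\xi$ is a dominant element of $\mathfrak t$. Since $g_i\in K\kappa_i$ fixes $\xi$, the dominant vectors $\xi$ and $\kappa_i\xi$ are conjugate, hence equal. So $\xi\in\mathfrak z_{++}$ for a unique $\Gamma$-stable $P$.

Write $\ell_i=u_i\xi$ with $u_i\in W^P$. By uniqueness, $\kappa_i$ fixes $u_i$. The element $k_i\dot u_i$ fixes $\xi$, so it lies in $K_L$, and it conjugates $\exp(u_i^{-1}\mu_i)\kappa_i$ to $g_i$.

Put $d=\operatorname{pr}\sum u_i^{-1}\mu_i$. Each $\omega_O$ extends to a character of $K_L\rtimes\Gamma$ trivial on $\Gamma$. Evaluating it on $\prod g_i=1$ gives $\omega_O(d)\in\mathbb Z$. Thus $\tau=(P,u,d)$ is a type and $(g_i)$ is a $\tau$-solution. Lemmas 3.3 and 2.2 give $\chi_\beta(\tau)=0$ for all $\beta>0$, and Lemma 2.1 gives (c). ∎

## 4. Twisted bundles

### 4.1 The moduli stacks

Fix distinct points $x_1,\dots,x_b\in X=\mathbb P^1$, and write $t$ for a local coordinate at $x_i$. The deck group $\Pi$ of the universal cover of $X\setminus\{x_i\}$ has generators $\gamma_i$ with $\gamma_1\cdots\gamma_b=1$, such that $\gamma_i$ acts by $\log t\mapsto\log t+2\pi\sqrt{-1}$ on a chosen component over the punctured disc at $x_i$.

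The homomorphism $\gamma_i\mapsto\kappa_i$ defines a connected branched $\Gamma$-cover $Y\to X$, with points $y_i$ over $x_i$ having stabilizer $\langle\kappa_i\rangle$. If $\kappa_i$ has order $n_i$, then $z=t^{1/n_i}$ is a coordinate at $y_i$.

Let $H$ be $G$, $P$ or $L$. A *twisted $H$-bundle* is a principal $H$-bundle $E$ on $Y$ with a lift of the $\Gamma$-action such that $\gamma(eh)=\gamma(e)\gamma(h)$ and each fixed set $E_{y_i}^{\kappa_i}$ is nonempty. That fixed set is an $H^{\kappa_i}$-torsor. Each of its points extends to an equivariant local section, which we call a *frame*. For $H=P$ or $L$, the *degree* $d\in\mathfrak z$ is defined by
$$\deg(E\times^H\mathbb C_{\omega_O})=-|\Gamma|\,\omega_O(d).$$

Let $\mathcal M$ be the stack of twisted $G$-bundles with *flags*, meaning a $B^{\kappa_i}$-orbit $\varphi_i\subseteq E_{y_i}^{\kappa_i}$ for each $i$. A frame is *adapted* if its value at $y_i$ lies in $\varphi_i$. The formal adapted frames form a torsor under the Iwahori group
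$$I_i=\{h\in G[[z]]:\ h(\mathbf e(1/n_i)z)=\kappa_i(h(z)),\ h(0)\in B\}.$$

A *reduction of type $\tau$* is a $\Gamma$-invariant section $\sigma$ of $E/P$, of degree $d$, with $\sigma(y_i)\in\varphi_i\dot u_iP/P$. Let $\mathcal M_P=\mathcal M_P(\tau)$ classify points of $\mathcal M$ together with such a reduction. Equivalently, it classifies twisted $P$-bundles of degree $d$ with an orbit of $(P\cap u_i^{-1}Bu_i)^{\kappa_i}$ in each fixed set. Define $\mathcal M_L$ in the same way, noting that $L\cap u_i^{-1}Bu_i=L\cap B$. Extension of structure group gives
$$\pi:\mathcal M_P\to\mathcal M,\qquad q:\mathcal M_P\to\mathcal M_L,\qquad\iota:\mathcal M_L\to\mathcal M_P,\qquad q\iota=\mathrm{id}.$$

Twisted $H$-bundles are the torsors under the smooth affine group scheme $(\operatorname{Res}_{Y/X}H)^\Gamma$. So all three stacks are smooth algebraic stacks, locally of finite type [H, Proposition 1]. The map $\pi$ is representable, separated and of finite type, because it parametrizes sections of fixed degree of a projective fibration subject to locally closed conditions.

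**Lemma 4.1.** *The stacks $\mathcal M$, $\mathcal M_P$ and $\mathcal M_L$ are connected, hence irreducible.*

*Proof.* The flags vary in connected varieties. The invariant holomorphic structures on a given $C^\infty$ twisted bundle form an affine space. So it suffices to show that two twisted $H$-bundles of the same degree are $C^\infty$-isomorphic.

The torus $S=H/[H,H]$ has a basis of characters, the relevant fundamental weights $\omega_j$, permuted by $\Gamma$. A twisted $S$-bundle therefore amounts to one line bundle on $Y/\operatorname{Stab}_\Gamma(\omega_j)$ for each orbit. These are classified smoothly by their degrees, so the two induced $S$-bundles are isomorphic.

A lift of this isomorphism is an invariant section of a bundle with fibre $[H,H]$. The simple coroots split $H\to S$ equivariantly, so $H^{\kappa_i}\to S^{\kappa_i}$ is onto. Hence a lift exists at $y_i$, and then near $y_i$. It extends over the rest of $X$ because $[H,H]$ is connected and simply connected. ∎

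Define $n(\tau)$ to be the number of points in a general fibre of $\pi$, or $0$ if that fibre is infinite. If $Y$ has genus zero, the trivial twisted bundle has no deformations and gives a dense open substack. This yields the description of $n(\tau)$ in §1.3.

### 4.2 The adjoint parabolic bundle

For a point of $\mathcal M$, let $\mathcal V$ be the vector bundle on $X$ of invariant sections of $E\times^G\mathfrak g$ whose value at each $y_i$, in an adapted frame, lies in $\mathfrak b$.

In such a frame, invariant meromorphic sections are Laurent series in monomials $t^rv$. Here $\kappa_iv=\mathbf e(r)v$, and $v$ has some $\mathfrak t_i$-weight $\alpha$, possibly zero. For $\mu\in A^\circ$, give this monomial the weight $r+\alpha(\mu_i)$. The monomials of nonnegative weight span $\mathcal V$, and $I_i$ preserves the filtration by weight. Thus $\mu$ makes $\mathcal V$ a parabolic vector bundle.

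Now suppose a reduction of type $\tau$ is given. Each subquotient $V$ of the $(P\rtimes\Gamma)$-module $\mathfrak g$ gives a subquotient $\mathcal V(V)$ of $\mathcal V$, and
$$\operatorname{pardeg}_\mu\mathcal V(V)=\operatorname{tr}_V(\delta_\tau(\mu)),\tag{3}$$
where $\operatorname{tr}_V$ is the sum of the weights of $V$.

To see this, note that the sheaf of all invariant sections of $E_P\times^PV$ has local basis $t^rv$ with $0\le r<1$. Comparing its pullback to $Y$ with $E_P\times^PV$ shows that its degree is
$$-\operatorname{tr}_V(d)-\sum_i\operatorname{age}(\kappa_i;V).\tag{4}$$
With weights $r$, its parabolic degree is therefore $-\operatorname{tr}_V(d)$. Choose the frame $e$ of $E_P$ so that $e\dot u_i^{-1}$ is adapted. In this frame the actual weights are $r+\alpha(u_i^{-1}\mu_i)$. The shift adds $\sum_i\operatorname{tr}_V(u_i^{-1}\mu_i)$ to the parabolic degree, which proves (3).

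Fix $\zeta\in\mathfrak z_{++}$ on which the weights $\beta$ take distinct values. The submodules $\bigoplus_{\beta(\zeta)\ge s}\mathfrak g_\beta$ give a filtration of $\mathcal V$. Its graded pieces $\mathcal V_\beta$, with their parabolic structures, depend only on the image of the point in $\mathcal M_L$. By (3), $\mathcal V_\beta$ has parabolic slope $\beta(\delta_\tau(\mu))$.

For $\beta>0$, the flag condition on $\mathcal V_{-\beta}$ at $x_i$ has codimension $\dim(\mathfrak g_\beta^{\kappa_i}\cap u_i^{-1}\mathfrak b)$. So (4) and Riemann–Roch give
$$\chi(X,\mathcal V_{-\beta})=\chi_\beta(\tau).\tag{5}$$

Put $\mathcal N=\mathcal V(\mathfrak g/\mathfrak p)$. The differential of $\pi$ is $H^1(\mathcal V(\mathfrak p))\to H^1(\mathcal V)$, and the infinitesimal automorphisms are the corresponding groups $H^0$. Consequently $\dim\mathcal M_P-\dim\mathcal M=\chi(\tau)$, and $\pi$ is smooth exactly where $H^1(\mathcal N)=0$.

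### 4.3 Unitary bundles

We use these standard facts about parabolic vector bundles; see [MS].

- Semistability is an open condition, and Harder–Narasimhan filtrations are unique.
- The locally bounded holomorphic sections of a unitary local system on $X\setminus\{x_i\}$, filtered by order of decay, form a semistable parabolic bundle of degree zero. Its global sections are the invariant vectors.

Suppose $g_i=k_i\exp(\nu_i)\kappa_ik_i^{-1}$ have product $1$, where $k_i\in K_L$, $\nu_i\in\mathfrak t_i$, and $\nu_i'$ lies in the open alcove of $(K',\kappa_i)$. Let $\rho:\Pi\to K_L\rtimes\Gamma$ send $\gamma_i$ to $g_i$, and let $\bar\gamma$ denote the image of $\gamma\in\Pi$ in $\Gamma$.

The $L$-valued functions on the universal cover satisfying $h(\gamma p)=\rho(\gamma)h(p)\bar\gamma^{-1}$ are the invariant sections of a twisted $L$-bundle away from the marked points. Extend it by declaring $k_it^{\nu_i}$ to be a frame at $y_i$, and use this frame to define the flag.

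For the flat metric, the induced frame of the line bundle of $\omega_O$ has norm $|t|^{\omega_O(\nu_i)}$. So the degree is $\operatorname{pr}\sum\nu_i$. Similarly, the monomial $t^rv$ has norm $|t|^{r+\alpha(\nu_i)}|v|$. We obtain two conclusions.

**(U1)** $\mathcal V_0$ is the sheaf of locally bounded sections of the local system $\mathfrak l$. Hence $H^0(\mathcal V_0)=\mathfrak l^\rho$.

**(U2)** A $\tau$-solution over $\mu\in A^\circ$, with $\nu_i=u_i^{-1}\mu_i$, gives a point of $\mathcal M_L(\tau)$ at which every $\mathcal V_\beta$ is $\mu$-semistable, and $H^0(\mathcal V_\beta)=0$ for $\beta\ne0$.

**Proposition 4.2.** *If $\pi$ is dominant, then $\tau$ is valid.*

*Proof.* Let $\mu\in\Delta\cap A^\circ$. By (U2) for the type with $P=G$, the open locus of $\mathcal M$ where $\mathcal V$ is $\mu$-semistable is nonempty. So it meets the image of $\pi$.

Let $V$ be the nilradical of the standard parabolic subalgebra that omits exactly the orbit $O$. Then $\operatorname{tr}_V$ is a positive multiple of $\omega_O$. Semistability and (3) give $\omega_O(\delta_\tau(\mu))\le0$. Finally, $\Delta\cap A^\circ$ is dense in $\Delta$, by convexity and Lemma 3.1. ∎

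**Proposition 4.3.** *Condition (c) implies (b).*

*Proof.* By Lemma 2.1 there is a $\tau$-solution over some $\mu\in A^\circ$. Let $y\in\mathcal M_L$ be the point given by (U2). By (5), $\chi_\beta(\tau)\le0$ for all $\beta>0$. Their sum is zero, so all vanish. Thus $\mathcal N$ has no cohomology at $\iota(y)$. The map $\pi$ is étale there, hence dominant.

Put $\tilde\mu_i=\mu_i+s\,u_i\zeta$, with $s>0$ small enough that $\tilde\mu\in A^\circ$. This shifts all parabolic weights of $\mathcal V_\beta$ by $s\beta(\zeta)$, which preserves its semistability. So the open substack $\mathcal W\subseteq\mathcal M_P$ on which all $\mathcal V_\beta$ are $\tilde\mu$-semistable is nonempty.

Their slopes are $bs\,\beta(\zeta)$. On $\mathcal W$, our filtration is therefore the Harder–Narasimhan filtration of $\mathcal V$. That filtration determines $\mathcal V(\mathfrak p)$, which determines the reduction. Hence each fibre of $\pi$ has at most one point in $\mathcal W$.

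By Lemma 4.1, the complement of $\mathcal W$ has dimension less than $\dim\mathcal M_P=\dim\mathcal M$. It therefore misses a general fibre, and $n(\tau)=1$. ∎

## 5. Irredundancy

**Proposition 5.** *If $\tau$ satisfies (b), then the affine span of $F_\tau$ is $\{\delta_\tau=0\}$, and $\tau$ satisfies (a).*

Types, polytopes and stacks all split as products over the $\Gamma$-orbits of simple factors of $K$. So in this section we assume that $\Gamma$ permutes the simple factors transitively.

A cocharacter $\zeta\in\mathfrak z\cap Q^\vee$ is central in $L$ and $\Gamma$-invariant. It acts by automorphisms on every point of $\mathcal M_L(\tau)$, and hence on the fibres of $\iota^*\pi^*\mathcal L$ for any line bundle $\mathcal L$ on $\mathcal M$. By connectedness the weight is constant. Denote it by $\operatorname{wt}(\mathcal L,\tau,\zeta)$.

**Lemma 5.1.** *For each line bundle $\mathcal L$ on $\mathcal M$ there is a unique $[\mathcal L]=(c,\lambda)\in\mathbb R\times\prod\mathfrak t_i$ such that, for all $\tau$ and $\zeta$,*
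$$\operatorname{wt}(\mathcal L,\tau,\zeta)=c\,(\zeta,d)-\sum_i(u_i\zeta,\lambda_i).\tag{6}$$
*If $\mathcal L$ has a nonzero section, then $[\mathcal L]$ lies in the cone $\mathbb R_{\geq 0}\cdot(\{1\}\times\Delta)$.*

*Proof. Uniqueness.* Suppose the right side of (6) vanishes for all types with $P=B$. Varying $d$ gives $c=0$. Averaging over the $u_j$ with $j\ne i$ gives $(u_i\zeta,\lambda_i)=0$. The $W^{\kappa_i}$-orbit of a regular $\zeta$ spans $\mathfrak t_i$, so $\lambda_i=0$.

*Hecke lines.* We use the following facts about twisted loop groups [PR, §8].

- An element $w\in W_i^{\rm aff}$, written $w\mu=v\mu-\vartheta$, has a representative $\dot w$ equal to $t^\vartheta\dot v$ up to a constant in $T$.
- Let $a$ be a simple affine root, with gradient $\bar a$. There is a parahoric group $\mathsf P_a\supset I_i$ containing $\dot s_a$, with $\mathsf P_a/I_i\cong\mathbb P^1$. The torus $T^{\kappa_i}$ fixes the points $1$ and $\dot s_a$, and has tangent weight $-\bar a$ at $1$.

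Given a point of $\mathcal M$ and an adapted frame $e$ at $y_i$, reglue the bundle by declaring $ep$ to be an adapted frame, for $p\in\mathsf P_a$. This gives a map $\mathsf P_a/I_i\to\mathcal M$ through the point, called a Hecke line. By connectedness, the degree $m_{i,a}$ of $\mathcal L$ on it is independent of the choices.

On each simplex factor $o$ of $A_i$, the simple affine roots form a basis of the affine functions. So there are unique $\lambda_i\in\mathfrak t_i$ and numbers $c_{i,o}$ such that
$$m_{i,a}=\frac2{(\bar a,\bar a)}\big((\bar a,\lambda_i)+c_{i,o}\,a(0)\big)\tag{7}$$
for every simple affine root $a$ of $o$. Let $c_i$ be the operator on $\mathfrak t_i$ equal to $c_{i,o}$ on the factor $o$. Define an action of $W_i^{\rm aff}$ by $w*\lambda=v\lambda-c_i\vartheta$. Then (7) says that $s_a*\lambda_i=\lambda_i-m_{i,a}\bar a$.

*Existence.* For $\mathbf w=(w_i)\in\prod W_i^{\rm aff}$, let $x(\mathbf w)\in\mathcal M$ be trivial away from the marked points, with adapted frames $\dot w_i$. The torus $T^\Gamma$ acts on it by left multiplication. Let $h(\mathbf w)\in\mathfrak t^\Gamma$ be its weight on the fibre of $\mathcal L$, and let $\operatorname{pr}_\Gamma$ be the projection to $\mathfrak t^\Gamma$.

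For an equivariant line bundle of degree $m$ on $\mathbb P^1$, the weight at $0$ minus the weight at $\infty$ is $m$ times the tangent weight at $0$. So replacing $w_i$ by $w_is_a$ adds $m_{i,a}\operatorname{pr}_\Gamma(v_i\bar a)$ to $h$. It follows that
$$h(\mathbf w)=h_0-\operatorname{pr}_\Gamma\sum_iw_i*\lambda_i$$
for a constant $h_0$.

The group $W^\Gamma$ has representatives in $G^\Gamma$, namely the Tits lifts. Both $h$ and the projected sum are equivariant under left multiplication by $W^\Gamma$. This group fixes no nonzero vector of $\mathfrak t^\Gamma$, so $h_0=0$.

When all $v_i=1$, the point $x(\mathbf w)$ comes from a twisted $T$-bundle of degree $\operatorname{pr}_\Gamma\sum\vartheta_i$. By Lemma 4.1, $h$ then depends only on this degree. Hence
$$\operatorname{pr}_\Gamma\sum\vartheta_i=0\quad\Longrightarrow\quad\operatorname{pr}_\Gamma\sum c_i\vartheta_i=0.$$
By transitivity, the part of $\Lambda_i$ in any one factor $o$ projects onto $\operatorname{pr}_\Gamma Q^\vee$. Taking translations in two different factors with opposite nonzero projections shows that all $c_{i,o}$ equal one number $c$.

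For any type $\tau$, take $v_i=u_i^{-1}$, $\vartheta_1=\theta$, and $\vartheta_i=0$ for $i>1$. Then $x(\mathbf w)$ comes from $\mathcal M_L(\tau)$, and the formula for $h$ gives (6).

*Effective bundles.* Let $\mathcal L$ have a nonzero section. Hecke lines through a point where it does not vanish give $m_{i,a}\ge0$. By (7), either $[\mathcal L]=0$, or $c>0$ and $\mu:=\lambda/c\in A$. Assume the latter.

A facet of $\Delta$ either lies in a wall of $A$ or meets $A^\circ$. In the second case, Propositions 3.4 and 4.3 show that its inequality is $(\xi,\delta_\tau)\le0$, for some $\tau$ with $n(\tau)=1$ and some $\xi\in\mathfrak z_{++}$. Choose $y\in\mathcal M_P(\tau)$ such that the section is nonzero at $\pi(y)$.

Let $\zeta\in\mathfrak z_{++}\cap Q^\vee$. The homomorphisms $p\mapsto\zeta(s)p\zeta(s)^{-1}$ of $P$ extend to $s=0$, where they give the projection to $L$. They commute with $\Gamma$ and preserve the groups $P\cap u_i^{-1}Bu_i$. Applying them to $y$ gives a $\mathbb G_m$-equivariant family over $\mathbb A^1$, with fibre $y$ at $1$ and $\iota q(y)$ at $0$. On the fibre at $0$, the group $\mathbb G_m$ acts through $\zeta$.

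The section pulls back to a nonzero invariant section over $\mathbb A^1$. Its order of vanishing at $0$ equals $\operatorname{wt}(\mathcal L,\tau,\zeta)$, which is therefore nonnegative. By (6), $(\zeta,\delta_\tau(\mu))\le0$. By scaling and continuity this also holds for $\xi$. Hence $\mu\in\Delta$. ∎

By uniqueness, $\mathcal L\mapsto[\mathcal L]$ is additive. Call a line bundle *standard* if it is a product of integer powers of the following bundles.

- The bundle $\varphi_i\times^{B^{\kappa_i}}\mathbb C_{-\omega}$, for a character $\omega$ of $T^{\kappa_i}$. Its weight is $-\omega(u_i\zeta)$. So its class has $\lambda_i=\omega$ and all other entries zero.
- The bundle $\det R\Gamma(Y,E\times^G\mathfrak g)$. By Riemann–Roch its weight is $-|\Gamma|\sum_\alpha\alpha(\zeta)\alpha(d)$. So its class is $(-|\Gamma|,0)$.

The standard classes form a rational lattice of full rank. Every standard bundle also satisfies
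$$\pi^*\mathcal L\cong q^*\iota^*\pi^*\mathcal L.\tag{8}$$
For the first kind, this holds because characters are trivial on unipotent groups. For the second, it holds because the determinant of cohomology is unchanged on passing to an associated graded bundle.

**Lemma 5.2.** *On a nonempty open substack of $\mathcal M_L(\tau)$, the automorphism groups have Lie algebra $\mathfrak z_{\mathbb C}$.*

*Proof.* This Lie algebra is $H^0(\mathcal V_0)$, which always contains $\mathfrak z_{\mathbb C}$. By semicontinuity it suffices to find one point with equality.

Lemma 3.1 for $K'$ gives a regular solution, with parameters $\nu_i$, that fixes no nonzero vector of $\mathfrak k'$. Replace $\nu_1$ by $\nu_1+\theta$. Then apply the affine Weyl group of $(K',\kappa_1)$ to return $\nu_1'$ to the open alcove. These operations preserve the $K_L$-class of $\exp(\nu_1)\kappa_1$, and now $\operatorname{pr}\sum\nu_i=d$. The construction of §4.3 gives a point of $\mathcal M_L(\tau)$, and (U1) gives $H^0(\mathcal V_0)=\mathfrak l^\rho=\mathfrak z_{\mathbb C}$. ∎

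*Proof of Proposition 5.* Since $n(\tau)=1$, the map $\pi$ is dominant. So $\tau$ is valid by Proposition 4.2.

By generic smoothness, $H^1(\mathcal N)=0$ at some point of $\mathcal M_P$. Since $\chi(\tau)=0$, also $H^0(\mathcal N)=0$ there. Every step of the filtration of $\mathcal N$ then has no sections, and has Euler characteristic zero by (5) and (b). So all steps, and hence all $\mathcal V_{-\beta}$ with $\beta>0$, have no cohomology at this point.

By irreducibility, we can therefore choose a nonempty open substack $\mathcal U\subseteq\mathcal M_L$ of finite type with three properties:

- all $\mathcal V_{-\beta}$ with $\beta>0$ have no cohomology on $\mathcal U$;
- the conclusion of Lemma 5.2 holds on $\mathcal U$;
- $\mathcal U$ is a gerbe over a variety.

The last is possible because a reduced algebraic stack with quasi-compact inertia has a dense open substack that is a gerbe [SP, Tag 06RC].

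On $q^{-1}\mathcal U$, the map $\pi$ is representable, separated, étale and generically one-to-one. It is therefore an open immersion. Let $\Omega\subseteq\mathcal M$ be its image. Note that $\Omega$ contains $\pi\iota(\mathcal U)$.

Consider the rational subspace
$$R_\tau=\Big\{(c,\lambda):\ \operatorname{pr}\sum_i u_i^{-1}\lambda_i=c\,d\Big\}.$$
It is spanned by classes of standard bundles. Let $\mathcal L$ be standard with $[\mathcal L]\in R_\tau$.

By (6), the identity components of the automorphism groups in $\mathcal U$ act trivially on $\iota^*\pi^*\mathcal L$. The component groups have bounded order. So some positive power $\iota^*\pi^*\mathcal L^N$ descends to the base of the gerbe, and is trivial after shrinking $\mathcal U$. By (8), $\mathcal L^N$ is trivial on $\Omega$.

Since $\mathcal M$ is smooth, $\mathcal L^N\cong\mathcal O(D_+-D_-)$ for effective divisors $D_\pm$ disjoint from $\Omega$. The canonical sections of $\mathcal O(D_\pm)$ do not vanish on $\pi\iota(\mathcal U)$. So all weights $\operatorname{wt}(\mathcal O(D_\pm),\tau,\zeta)$ are zero, and $[\mathcal O(D_\pm)]\in R_\tau$. By Lemma 5.1, both classes lie in the cone generated by $\{1\}\times F_\tau$.

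Thus $\{1\}\times F_\tau$ spans $R_\tau$. Equivalently, the affine span of $F_\tau$ is $\{\delta_\tau=0\}$. This affine space projects onto each $\mathfrak t_i$, because any other coordinate $\mu_j$ can be adjusted by $u_j\mathfrak z$. So the convex set $F_\tau$ lies in no wall of $A$, and it meets $A^\circ$. ∎

## 6. Proof of Theorem 1 and Corollary 2

Lemma 3.1 shows that $\Delta$ has nonempty interior. Propositions 4.3 and 5 give (c) ⇒ (b) ⇒ (a), as well as the codimension of $F_\tau$.

**(a) implies (c).** Let $\mu\in F_\tau\cap A^\circ$ and $\xi\in\mathfrak z_{++}$. By validity, $\mu$ maximizes $\ell=(u_i\xi)_i$. Proposition 3.4 gives a type $\tilde\tau$ and a vector $\tilde\xi$ with $\tilde u_i\tilde\xi=u_i\xi$. Both $\xi$ and $\tilde\xi$ are dominant, so they are equal. Hence $\tilde P=P$ and $\tilde u=u$. Also $\tilde d=d$, because both $\delta_\tau$ and $\delta_{\tilde\tau}$ vanish at $\mu$. So $\tau=\tilde\tau$ satisfies (c).

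This argument also shows that $F_\tau\cap A^\circ\subseteq\Delta_\tau$. Taking closures gives $F_\tau=\Delta_\tau$, and Lemma 2.1 gives the stated formula for $F_\tau$.

**Surjectivity.** Let $F$ be a face meeting $A^\circ$. Choose $\ell$ whose set of maxima on $\Delta$ is $F$. Proposition 3.4 gives an essential $\tau$ such that $(\ell,\cdot)$ is, up to a constant, a combination of the $\omega_O(\delta_\tau)$ with strictly positive coefficients. Since $\tau$ is valid and $F_\tau\neq\emptyset$, we get $F=F_\tau$.

**Normal cone and injectivity.** Let $\tau$ be essential. By Proposition 5, the normal space of $F_\tau$ is $\{(u_i\xi)_i:\xi\in\mathfrak z\}$. By validity, the normal cone contains the image of $\mathfrak z_+$.

Suppose it also contains $(u_i\xi)_i$ with $\beta(\xi)<0$ for some $\beta>0$. A $\tau$-solution over a point of $F_\tau\cap A^\circ$ maximizes the corresponding $f$, with common vector $\xi$. Lemma 3.3 for $V=\mathfrak g_{-\beta}$ and Lemma 2.2 then give $\chi_\beta(\tau)=(2-b)\dim\mathfrak g_\beta\ne0$. This contradicts (b).

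So the normal cone is as stated. Any point of its relative interior determines $\xi$, $P$ and $u$, and then $F_\tau$ determines $d$. This proves injectivity and completes Theorem 1.

Corollary 2 follows because a full-dimensional polytope in $A$ is cut out irredundantly, inside $A$, by its facets that meet $A^\circ$. ∎

## 7. Proof of Theorem 3

Let $\tau$ be essential and $\beta>0$. Let $o_i$ be the number of $\kappa_i$-orbits on the roots in $\mathfrak g_\beta$. On the root spaces of an orbit of length $m$, the eigenvalues of $\exp(u_i^{-1}\mu_i)\kappa_i$ are the $m$-th roots of a single number. For $\mu\in A^\circ$ none equals $1$, so they contribute more than $(m-1)/2$ to the age. Lemma 2.2 gives
$$\dim\mathfrak g_\beta>\tfrac12\sum_i(\dim\mathfrak g_\beta-o_i).\tag{9}$$
This fails if four of the $\kappa_i$ act on these roots as free involutions. It also fails if three act freely with order three.

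**(i)** For $SU(n)$ and $O=\{\alpha_j,\alpha_{n-j}\}$ with $j<n/2$, the roots in the lowest positive $\mathfrak g_\beta$ involve exactly one element of $O$. The involution permutes them freely, so (9) excludes $O$. For odd $n$ every orbit has this form. Hence $\Delta=A$.

**(ii)** By the same argument, only $O=\{\alpha_k\}$ remains. Here $K'=SU(k)^2$, and each $\kappa_i$ exchanges the two factors. By (9), $\Delta(K')$ is the whole product of alcoves. So (c) says that $\chi(\tau)=0$ and that the hyperplane $\delta_\tau=0$ meets $A^\circ$.

Write $d$ for the integer $\omega_k(d)$. The $u_i$ correspond to signs $\varepsilon_{ij}$, and the inequality is $\sum\varepsilon_{ij}x_{ij}\le d$. There is one positive $\beta$, with $\dim\mathfrak g_\beta=k^2$ and $\dim\mathfrak g_\beta^{\kappa_i}=k(k+1)/2$. We find
$$\chi(\tau)=k+2kd-\sum_{\varepsilon_{ij}=+1}(k+1-j).$$
Let $S=\{i:\varepsilon_{i1}=+1\}$. Let $c_i$ be the sum of $k+1-j$ over those $j\ge2$ with $\varepsilon_{ij}=+1$, and put $c=\sum c_i$. Then $\chi(\tau)=0$ reads
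$$d=\frac{|S|-1}2+\frac c{2k}.$$
In particular, $2c/k$ is an even integer.

Put $q_i=\max\big(0,\max_j(\varepsilon_{i2}+\dots+\varepsilon_{ij})\big)$. The vertices of $A_i$ are $0$, $(\frac12,0,\dots,0)$, and the vectors $(\frac14,\dots,\frac14,0,\dots,0)$ with at least two nonzero entries. So the maximum of $\sum\varepsilon_{ij}x_{ij}$ on $A$ is $\frac{|S|}2+\frac14\sum\max(0,q_i-1)$. It exceeds $d$ exactly when
$$2+\sum_i\max(0,q_i-1)>2c/k.\tag{10}$$

Suppose $q_i>0$ is attained by a partial sum with $m$ minus signs, so that $2m+q_i\le k-1$. Its plus signs contribute least to $c_i$ when they come last. Therefore
$$c_i\ge\tfrac12(m+q_i)(2k-1-3m-q_i)\ge\tfrac12(m+q_i)(k-m)\ge\tfrac12q_ik.$$
Equality throughout forces $m=0$ and $q_i=k-1$.

If $c=0$, then (10) holds, and we get the first family. If $c>0$, then $2c/k\ge2$, so (10) requires some $q_i\ge2$. Let $N\ge1$ be the number of positive $q_i$. Then (10) gives
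$$\sum q_i-N+2>2c/k\ge\sum q_i.$$
Hence $N=1$ and $2c/k=\sum q_i$. So one row has $\varepsilon_{ij}=+1$ for all $j\ge2$, and the other rows have $\varepsilon_{ij}=-1$ for all $j\ge2$. This is the second family, and it satisfies (10).

In both families $d\ge0$, and when $d=0$ some row consists entirely of minus signs. So the minimum of $\sum\varepsilon_{ij}x_{ij}$ on $A$ is less than $d$. All these hyperplanes therefore meet $A^\circ$.

**(iii)** The orbit of the three outer nodes is excluded by (9), as in (i). For $O=\{\alpha\}$ we have $\omega_O=\omega$ and $K'=SU(2)^3$, with factors permuted cyclically. By (9), $\Delta(K')$ is the whole product of alcoves. So $\tau$ is essential exactly when all $\chi_\beta(\tau)$ vanish and its hyperplane meets $A^\circ$.

Let $\gamma$ be the common restriction of the outer simple roots to $\mathfrak t_i$. The alcove is $\alpha,\gamma\ge0$, $\alpha+2\gamma\le\frac13$. On $\mathfrak t_i$ we have $\omega=2\alpha+3\gamma$. Put $\eta=\alpha+3\gamma$.

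There are two positive weights, $\beta$ and $2\beta$. The space $\mathfrak g_\beta$ has dimension $8$, and its fixed part has weights $\alpha,\alpha+\gamma,\alpha+2\gamma,\alpha+3\gamma$. The space $\mathfrak g_{2\beta}$ is the fixed line of weight $\omega$. Put $m_j(u)=\dim(\mathfrak g_{j\beta}^{\kappa_i}\cap u^{-1}\mathfrak b)$. The six choices of $u$ give:

| $u\omega$ | $\omega$ | $\eta$ | $\alpha$ | $-\alpha$ | $-\eta$ | $-\omega$ |
|---|---|---|---|---|---|---|
| $m_1$ | 4 | 3 | 2 | 2 | 1 | 0 |
| $m_2$ | 1 | 1 | 1 | 0 | 0 | 0 |
| maximum on the alcove | $2/3$ | $1/2$ | $1/3$ | 0 | 0 | 0 |

Writing $d$ for $\omega(d)$, the equations $\chi_\beta=\chi_{2\beta}=0$ are
$$\sum m_1(u_i)=2+4d,\qquad\sum m_2(u_i)=1+d.$$
Up to order, their solutions $(u_i\omega)_i$ are:

- $d=0$: $(\alpha,-\omega,-\omega)$;
- $d=1$: $(\alpha,\omega,-\omega)$, $(\alpha,\eta,-\eta)$, $(\alpha,\alpha,-\alpha)$, $(\eta,\eta,-\omega)$;
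- $d=2$: $(\alpha,\omega,\omega)$, $(\eta,\eta,\omega)$.

For $d\ge1$ the sum of the maxima is at most $d$, so the hyperplane misses $A^\circ$. For $d=0$ the linear form takes both signs on $A$. This gives the three stated inequalities. ∎
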